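\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm}{\thistheoremname}
\newenvironment{namedthm}[1]
 {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}{\end{genericthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Smooth weak deformation retractions]{Smooth weak deformation retractions and local smooth contractibility}
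\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zimhony proved that stratified subsets which are smoothly locally trivial with conical fibers are neighbourhood smooth weak deformation retracts, equivariantly for compact groups. We find the exact local condition behind this theorem. For any proper action and any closed invariant subset, arbitrarily small equivariant smooth deformations of a neighbourhood into the subset exist if and only if the subset is equivariantly locally smoothly contractible. Under this condition, every neighbourhood that admits a continuous weak deformation retraction admits a smooth one. For Whitney stratified subsets and compact groups, the condition holds if and only if every invariant open piece of the subset is an equivariant neighbourhood smooth weak deformation retract. We show that the fast spiral is not such a retract, as Zimhony suspected. We also show that, for general closed subsets, neither the equivariance of the local contractions nor the existence of a continuous retraction is automatic.
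\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $C$ be a closed subset of a manifold $M$. A \emph{weak deformation retraction} of an open neighbourhood $U$ to $C$ is a homotopy $F_t:U\to U$ with
\[
F_0=\Id,\qquad F_t(C)\subset C,\qquad F_1(U)\subset C.
\]
When $C$ is singular, a smooth homotopy of this kind serves as a substitute for a tubular neighbourhood. It gives, for instance, the relative Poincar\'e lemma used by Karshon, Tukachinsky and Zimhony \cite[Section~4]{KTZ} in their Weinstein neighbourhood theorems.

The most general existence theorem that we know is due to Zimhony \cite{Z}. It applies to stratified subsets that are \emph{smoothly locally trivial with conical fibers}: near each point, a chart identifies the subset with the product of a stratum and a linear cone. The retraction is equivariant for a compact group preserving the strata, and it is built from commutative control data. The theorem covers the zero level of a momentum map $\mu$ and the critical set of $\|\mu\|^2$. Zimhony expected an extension to quasi-homogeneous fibers, and suspected that Whitney (B) regularity alone is not enough, naming the fast spiral as a possible counterexample.

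Zimhony's hypothesis passes to invariant open subsets. The conclusion therefore holds \emph{hereditarily}, that is, for $C\cap O$ in $O$ whenever $O\subset M$ is open and invariant. The same would be true under any other local hypothesis. So the search for the best local hypothesis is the following problem.

\begin{question}
Which closed invariant subsets are hereditarily equivariant neighbourhood smooth weak deformation retracts?
\end{question}

Our model is Borsuk's theorem \cite{Bo} that a compact subset of $\R^n$ is a neighbourhood retract if and only if it is locally contractible. There are several related results in the smooth category. Fernando and Ghiloni \cite{FG} approximate continuous maps into polyhedra and normal crossings divisors by smooth maps. Kihara \cite{Ki} compares the smooth and continuous homotopy groups of locally contractible diffeological spaces. For a single germ, the relations between contractibility, quasi-homogeneity, tangent vector fields and the Poincar\'e lemma were studied by Reiffen \cite{Re} and by Domitrz, Janeczko and Zhitomirskii \cite{DJZ}.

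\subsection{Results and methods}
Let a Lie group $G$ act properly on $M$, and let $C$ be any closed invariant subset. We call $C$ \emph{$G$-locally smoothly contractible} if every $p\in C$ has neighbourhoods that contract to a point by arbitrarily small smooth homotopies which preserve $C$ and commute with the stabilizer of $p$ (Definition~\ref{def:lsc}). No stratification is involved. The contractions need not be flows, and they may move $p$.

\begin{namedthm}{Theorem \ref{thm:patch}}
The set $C$ is $G$-locally smoothly contractible if and only if there are arbitrarily small equivariant smooth homotopies of $M$ which start at the identity, preserve $C$, and end with a map taking a neighbourhood of $C$ into $C$.
\end{namedthm}

Once this condition holds, the existence of a smooth weak deformation retraction is a purely topological matter. This gives our answer to the question.

\begin{namedthm}{Theorems \ref{thm:smoothing} and \ref{thm:main}}
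If $C$ is $G$-locally smoothly contractible, then every invariant open neighbourhood that admits an equivariant continuous weak deformation retraction to $C$ admits a smooth one.

The set $C$ is hereditarily an equivariant neighbourhood smooth weak deformation retract if and only if it is $G$-locally smoothly contractible and hereditarily an equivariant neighbourhood continuous weak deformation retract. If $G$ is compact and $C$ has an invariant Whitney (B) stratification, then $G$-local smooth contractibility alone is necessary and sufficient.
\end{namedthm}

The local condition can often be checked without reference to the group.

\begin{namedthm}{Corollary \ref{cor:strat}}
Let $C$ have an invariant stratification. Suppose that near each point of each stratum $X$ there is a vector field, not necessarily invariant, which is tangent to all strata, vanishes on $X$, and has attracting normal linearization. Then $C$ is $G$-locally smoothly contractible.
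\end{namedthm}

This includes conical fibers, so it gives another proof that Zimhony's subsets are equivariant neighbourhood smooth weak deformation retracts. It also includes quasi-homogeneous fibers, and families of cones that are not smoothly locally trivial. We do not construct control data. As an application that uses no stratification, we treat preimages of convex sets under momentum maps (Proposition~\ref{prop:moment}).

One might hope for a still simpler statement: that local smooth contractibility, with no equivariance and no topological assumption, always yields an equivariant retraction. Parts (2) and (3) below show that this fails in both respects.

\begin{namedthm}{Theorem \ref{thm:examples}}\hfill
\begin{enumerate}
\item The fast spiral is not a neighbourhood smooth weak deformation retract.
\item A locally smoothly contractible set that is invariant under a finite group need not be an equivariant neighbourhood weak deformation retract, even continuously.
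\item There is a contractible, locally smoothly contractible, closed subset of an $8$-manifold which has no simply connected open neighbourhood.
\end{enumerate}
\end{namedthm}

The main construction replaces induction over strata by induction over the $n+1$ colours of a fine open cover, where $n=\dim M$. Each colour uses local contractions that are much smaller than those of the previous colour. They can therefore be nested, and no compatibility between them is needed.

\subsection{Outline}
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:patch} we patch local contractions, and in Section~\ref{sec:retraction} we deduce the results on deformation retractions. Section~\ref{sec:fields} treats vector fields, stratified subsets and momentum maps. The counterexamples are constructed in Section~\ref{sec:examples}.

\section{Locally smoothly contractible subsets}\label{sec:def}

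Throughout, $M$ is a second countable manifold of dimension $n$ with a smooth proper action of a Lie group $G$, and $G_p$ is the stabilizer of $p$. We freely use slices, invariant Riemannian metrics and invariant partitions of unity \cite{Pa}. Write $I=[0,1]$ and $\R_+=(0,\infty)$.

A map on a subset of a manifold is smooth if it is locally the restriction of a smooth map. A map \textbf{preserves} a set $A$ if it sends every point of $A$ in its domain into $A$. The \textbf{track} of $x$ under a homotopy $h_t$ is $\{h_t(x):t\in I\}$. Before concatenating homotopies we make them stationary near their endpoints, so that smoothness is retained.

\begin{definition}
A closed invariant set $C\subset M$ is an \textbf{equivariant neighbourhood smooth weak deformation retract} in $M$ if some invariant open neighbourhood admits an equivariant smooth weak deformation retraction to $C$. It is \textbf{hereditarily} so if $C\cap O$ has this property in $O$ for every invariant open $O\subset M$. The continuous notions are defined in the same way.
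\end{definition}

\begin{definition}\label{def:lsc}
Let $O$ be an invariant open neighbourhood of $p\in M$. A \textbf{contraction at $p$ in $O$} is a smooth $G_p$-equivariant homotopy $h_t:V\to O$ from the inclusion to a constant map, where $V\subset M$ is a $G_p$-invariant open neighbourhood of $p$.

A closed invariant set $C$ is \textbf{$G$-locally smoothly contractible} if for every $p\in C$ and every such $O$ there is a contraction at $p$ in $O$ that preserves $C$. It is so \textbf{relative to} a family $\A$ of invariant subsets of $M$ if the contractions can be chosen to preserve every member of $\A$ as well. When the group is trivial, or is being ignored, we drop it from the name.
\end{definition}

It is enough that the track of $p$ lie in $O$, since we may then shrink $V$.

\begin{example}\label{ex:basic}
A closed set that is star-shaped about each of its points, in some chart around that point, is locally smoothly contractible. This includes polyhedra and convex sets. The epigraph of any continuous function on $\R^{n-1}$ is another example: translate a small ball upwards into the interior, and contract it there.
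\end{example}

\begin{lem}\label{lem:local}
Let $C$ be closed and invariant, and let $O$ be an invariant open neighbourhood of $p\in C$. The following are equivalent.
\begin{enumerate}
\item There is a contraction $h$ at $p$ in $O$ that preserves $C$.
\item There are an invariant open set $T\ni p$ and a smooth $G$-equivariant homotopy $k_t:T\to O$ that starts at the inclusion, preserves $C$, and has $k_1(T)\subset C$.
\end{enumerate}
Given $h$, one can choose $k$ to preserve every invariant set that $h$ preserves.
\end{lem}

\begin{proof}
Given $h$, take a slice $S\subset V$ at $p$. On $T=G\cdot S\cong G\times_{G_p}S$ put $k_t(gs)=gh_t(s)$. The image of $k_1$ is the orbit of $h_1(p)\in C$.

Given $k$, let $\ell_t$ be the radial contraction of a small $G_p$-invariant ball $V\subset T$ to its centre $p$. Concatenate $k_t|_V$ with $k_1\circ\ell_t$.
\end{proof}

\begin{rem}\label{rem:intrinsic}
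If $G$ is trivial and $M$ is open in $\R^n$, it suffices to define $h_t$ on $C\cap V$. Indeed, let $q$ be the value of $h_1$, and extend $h$ to a smooth map $\tilde h:I\times V\to\R^n$ by a partition of unity. After shrinking $V$, the homotopy
\[
\tilde h_t+(1-t)(\Id-\tilde h_0)+t(q-\tilde h_1)
\]
is a contraction. Also, instead of being constant, $h_1$ may take values in a submanifold with boundary contained in $C$. We can then continue with a local contraction of that submanifold.
\end{rem}

\section{Patching local contractions}\label{sec:patch}

\begin{thm}\label{thm:patch}
Let $C$ be $G$-locally smoothly contractible relative to $\A$, and let $\U$ be a cover of $M$ by invariant open sets. Then there is a smooth equivariant homotopy $F_t:M\to M$ with $F_0=\Id$ such that:
\begin{enumerate}
\item Every track lies in a member of $\U$.
\item Each $F_t$ preserves $C$ and every member of $\A$.
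\item $F_1$ takes an invariant open neighbourhood of $C$ into $C$.
\end{enumerate}
Conversely, a closed invariant set that admits such a homotopy for every $\U$ is $G$-locally smoothly contractible.
\end{thm}

\subsection{Coloured covers}

\begin{lem}\label{lem:colours}
Every invariant open cover of $M$ has an invariant open refinement $\W_0\cup\dots\cup\W_n$ in which each $\W_i$ consists of pairwise disjoint sets. Moreover, there are invariant smooth functions $\varphi_i:M\to I$ with $\supp\varphi_i\subset\bigcup\W_i$ such that the interiors of the sets $\{\varphi_i=1\}$ cover $M$.
\end{lem}

\begin{proof}
The space $M/G$ is separable and metrizable. Its decomposition by orbit types shows that it is a countable union of compact subsets of manifolds of dimension at most $n$. So its covering dimension is at most $n$, by the countable sum theorem. Ostrand's theorem \cite{Os} says that every open cover of such a space has an open refinement made of $n+1$ disjoint families. We pull this refinement back to $M$.

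Take an invariant partition of unity $\psi_0,\dots,\psi_n$ subordinate to the sets $\bigcup\W_i$. At each point some $\psi_i$ is at least $1/(n+1)$. Put $\varphi_i=\chi\circ\psi_i$, where $\chi:I\to I$ is smooth, $\chi(0)=0$, and $\chi=1$ on $[1/(n+2),1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:patch}}
The converse follows from Lemma~\ref{lem:local}, using the cover $\{O,\,M\setminus G\cdot p\}$. We prove the direct statement.

Given an invariant open cover $\U'$, call an invariant open set $T$ \textbf{$\U'$-good} if there is a smooth equivariant homotopy $k_t:T\to M$ with these properties:
\begin{itemize}
\item $k_0$ is the inclusion, and all values of $k$ lie in one member of $\U'$.
\item Each $k_t$ preserves $C$ and the members of $\A$.
\item If $T$ meets $C$, then $k_1(T)\subset C$.
\end{itemize}
The $\U'$-good sets cover $M$. At points of $C$ this is Lemma~\ref{lem:local}, and elsewhere we use stationary homotopies.

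\underline{Choice of scales}: Put $\U_0=\U$. Since $M/G$ is paracompact, we can choose successively, for $i=0,\dots,n$, an invariant open star refinement $\U_{i+1}$ of the cover by $\U_i$-good sets. In particular $\U_{i+1}$ refines $\U_i$. Apply Lemma~\ref{lem:colours} to $\U_{n+1}$.

For each $i$ and each $W\in\W_i$, there is a $\U_i$-good set $T_W$ containing every member of $\U_{i+1}$ that meets $W$. Fix one, and let $k^W$ be its homotopy.

\underline{Construction}: Put $F^{n+1}_t=\Id$. By descending induction on $i$, define
\begin{equation}\label{eq:nest}
F^i_t(x)=
\begin{cases}
k^W_{t\varphi_i(x)}\bigl(F^{i+1}_t(x)\bigr) & x\in W\in\W_i,\\
F^{i+1}_t(x) & x\notin\supp\varphi_i.
\end{cases}
\end{equation}
Note that both $W$ and the time parameter are determined by the original point $x$.

The induction assumption is that $F^{i+1}$ is smooth and equivariant, starts at the identity, satisfies (2), and has each track in a member of $\U_{i+1}$. For $x\in W$, a member containing the track of $x$ meets $W$, so it lies in $T_W$. Hence the first line of \eqref{eq:nest} is defined. The sets $W\in\W_i$ are disjoint, and the two lines agree where both apply. So $F^i$ is well defined and smooth. It is equivariant, starts at the identity, and satisfies (2).

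If $x\in W$, its new track lies in the image of $k^W$. If $x$ lies in no member of $\W_i$, its track is unchanged. In both cases the track lies in a member of $\U_i$. This completes the induction, and $F=F^0$ satisfies (1) and (2).

\underline{Property (3)}: Let $p\in C$. Choose $i$ such that $\varphi_i=1$ near $p$, and let $W\in\W_i$ contain $p$. Since $T_W$ meets $C$, for $x$ near $p$ we have
\[
F^i_1(x)=k^W_1\bigl(F^{i+1}_1(x)\bigr)\in C.
\]
For $j<i$, the point $F^j_1(x)$ is the image of $F^{j+1}_1(x)$ under a map that preserves $C$. Hence $F_1(x)\in C$. So the interior of $F_1^{-1}(C)$, which is invariant, contains $C$. \qed

\section{Neighbourhood smooth weak deformation retractions}\label{sec:retraction}

We state the smoothing theorem for pairs. In the main case $A=M$, its hypothesis says just that $C$ is $G$-locally smoothly contractible.

\begin{thm}\label{thm:smoothing}
Let $C\subset A$ be closed invariant subsets of $M$, and suppose that $A$ is $G$-locally smoothly contractible relative to $\{C\}$. Let $U$ be an invariant open neighbourhood of $C$ in $A$. If $U$ admits an equivariant continuous weak deformation retraction to $C$, then it admits an equivariant smooth one.
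\end{thm}

\begin{thm}\label{thm:main}
For a closed invariant set $C\subset M$, the following are equivalent.
\begin{enumerate}
\item $C$ is hereditarily an equivariant neighbourhood smooth weak deformation retract.
\item $C$ is $G$-locally smoothly contractible, and is hereditarily an equivariant neighbourhood continuous weak deformation retract.
\end{enumerate}
If $G$ is compact and $C$ has a Whitney (B) stratification with invariant strata, they are also equivalent to:
\begin{enumerate}
\item[(3)] $C$ is $G$-locally smoothly contractible.
\end{enumerate}
\end{thm}

\subsection{Equivariant approximation}
We include a proof of the following standard lemma in the form that we need.

\begin{lem}\label{lem:approx}
Let $N$ be a proper $G$-manifold with closed invariant subsets $Y_0\subset Y$. Let $\phi:Y\to M$ be continuous and equivariant. Suppose that, near $Y_0$, it agrees with a smooth equivariant map $\phi_0$ defined on an invariant open neighbourhood of $Y_0$ in $N$. Then every invariant open neighbourhood $\mathcal N\subset N\times M$ of the graph of $\phi$ contains the graph of a smooth equivariant map $Y\to M$ that equals $\phi$ on $Y_0$.
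\end{lem}

\begin{proof}
Fix an invariant metric on $M$. Finitely many weighted points in a sufficiently small ball have a unique Riemannian centre of mass in that ball. It depends smoothly on the points and weights, and commutes with isometries \cite{Ka}. Using a partition of unity on $Y/G$, choose an invariant continuous $\delta:Y\to\R_+$ such that the open ball $B_y$ of radius $\delta(y)$ about $\phi(y)$ is small in this sense and $\{y\}\times B_y\subset\mathcal N$.

For $b\in Y\setminus Y_0$, take a slice $S$ at $b$ and put $\phi_b(gs)=g\phi(b)$. This map is smooth and equivariant, and equals $\phi$ on $G\cdot b$. Shrink its domain, invariantly, so that it misses $Y_0$ and $\phi_b(y)\in B_y$ for all $y\in Y$ in it. Shrink the domain of $\phi_0$ so that $\phi_0=\phi$ wherever both are defined.

These domains cover $Y$. The centre of mass of $\phi_0$ and the $\phi_b$, weighted by a subordinate invariant partition of unity, is the required map.
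\end{proof}

\subsection{Proof of Theorem \ref{thm:smoothing}}
After removing the closed set $A\setminus U$ from $M$, we may assume $U=A$. Theorem~\ref{thm:patch} applies to $A$ relative to $\{C\}$, and to $C$ relative to $\{A\}$. Let $F^A$ and $F^C$ be the resulting homotopies, and put $F_t=F^C_t\circ F^A_t$. Then $F_t$ preserves $A$ and $C$. Moreover, there are invariant open sets $O_A\supset A$ and $O_C\supset C$ in $M$ with
\[
F_1(O_A)\subset A,\qquad F_1(O_C)\subset C.
\]

Let $\phi$ be the continuous weak deformation retraction. Reparametrize it and extend it to $Y=\R\times A$, so that it is stationary for $t\le 1/2$ and for $t\ge1$. Its graph lies in the invariant open set
\[
\mathcal N=\{(t,x,y)\in\R\times M\times O_A:\ y\in O_C\text{ whenever }x\in C\text{ or }t=1\}.
\]
Lemma~\ref{lem:approx}, with $Y_0=\{0\}\times A$, gives a smooth equivariant homotopy $\psi_t:A\to O_A$ such that
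\[
\psi_0=\Id,\qquad \psi_t(C)\subset O_C,\qquad \psi_1(A)\subset O_C.
\]
The concatenation of $F_t|_A$ with $F_1\circ\psi_t$ is a smooth equivariant weak deformation retraction of $A$ to $C$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Lemma~\ref{lem:local} shows that (1) implies (2). Theorem~\ref{thm:smoothing}, applied in each invariant open set $O$, shows that (2) implies (1).

For the last assertion we use the following theorem of Pflaum and Wilkin \cite[Theorem~1.1]{PW}. Let $G$ be compact, let $A$ be an invariantly Whitney (B) stratified subset of a $G$-manifold, and let $C\subset A$ be a closed invariant union of components of strata. Then some invariant open neighbourhood of $C$ in $A$ admits an equivariant continuous strong deformation retraction onto $C$.

Apply this to $C\cap O\subset O$, where $O$ is stratified by the components of $O\setminus C$ and of the strata of $C\cap O$. We see that the continuous condition in (2) always holds in this setting. \qed

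\section{Attracting vector fields and momentum maps}\label{sec:fields}

Call an endomorphism \textbf{attracting} if all its eigenvalues have negative real part. A vector field that vanishes on a submanifold $X$ has, at each $p\in X$, a \textbf{normal linearization} acting on $T_pM/T_pX$.

\begin{prop}\label{prop:field}
Let $A_1,\dots,A_r$ be closed invariant sets, and let $X\subset\bigcap A_i$ be a $G_p$-invariant submanifold through $p$. Suppose that a vector field near $p$ vanishes on $X$ and has attracting normal linearization at $p$, and that its local flow preserves each $A_i$ in both time directions. Then there is a contraction at $p$ that fixes $p$ and preserves each $A_i$.
\end{prop}

An average of attracting endomorphisms need not be attracting, so we first need a lemma.

\begin{lem}\label{lem:average}
Let $\mathfrak l\subset\mathfrak{gl}(m,\R)$ be a Lie subalgebra normalized by a compact group $K\subset GL(m,\R)$. If $\mathfrak l$ contains an attracting element, then it contains one that commutes with $K$.
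\end{lem}

\begin{proof}
Write $\mathfrak l=\mathfrak s\oplus\mathfrak r$, with $\mathfrak s$ semisimple and $\mathfrak r$ the radical. Choose a composition series of the $\mathfrak l$-module $\mathbb C^m$. On its $i$-th factor, $\mathfrak r$ acts by a scalar linear functional $\lambda_i$ \cite[Proposition~9.17]{FH}, and $\mathfrak s$ acts with trace zero. So the attracting elements of $\mathfrak r$ form the convex set $\{\operatorname{Re}\lambda_i<0\text{ for all }i\}$.

This set is $K$-invariant, because $\mathfrak r$ is. Taking traces on the factors shows that it contains the $\mathfrak r$-component of any attracting element of $\mathfrak l$. Average that component over $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Consider the germs at $p$ of vector fields that vanish on $X$ and whose flows preserve the $A_i$. Since the $A_i$ are closed, the product formulas for the flows of sums and brackets show that these germs form a Lie algebra. It is stable under $G_p$, and under averaging over $G_p$.

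Apply Lemma~\ref{lem:average} to its algebra of normal linearizations. Lift the resulting element to a germ, and average that germ. We obtain a $G_p$-invariant field $\xi$ that satisfies the hypotheses.

In coordinates centred at $p$ with $X=\{y=0\}$, the flow $\Psi^t$ of $\xi$ solves
\[
\dot x=L'(x,y)y,\qquad \dot y=L(x,y)y,
\]
where $L(0,0)$ is attracting. Choose an inner product and $c>0$ such that $\langle Lv,v\rangle\le-2c|v|^2$ near the origin. For initial points near $p$, the flow exists for all $t\ge0$, stays near $p$, and has $y=O(e^{-2ct})$.

Let $\partial^\alpha$ denote a derivative in the initial point. We claim that
\[
q_\alpha=\bigl(1+|\partial^\alpha x|^2+e^{2ct}|\partial^\alpha y|^2\bigr)^{1/2}
\]
grows at most polynomially in $t$. Differentiating the equations produces three kinds of terms:
\begin{itemize}
\item The terms $L'\partial^\alpha y$ and $L\partial^\alpha y$.
\item Terms of size $O(|y|)\,|\partial^\alpha(x,y)|$.
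\item Terms involving only lower derivatives, each with a factor $\partial^\beta y$.
\end{itemize}
By induction on $|\alpha|$, we get $\dot q_\alpha\le O(e^{-ct})q_\alpha+O((1+t)^N)$ for some $N$. Gronwall's inequality proves the claim.

Each time derivative of $\Psi^t$ of positive order is the composition of $\Psi^t$ with a smooth function vanishing on $X$. By the claim, it decays exponentially together with all its derivatives. Hence $\Psi^{s/(1-s)}$ extends smoothly to $s=1$, where it takes values in $X$. Finish with a $G_p$-equivariant radial contraction of a ball in $X$.
\end{proof}

\subsection{Stratified subsets}

\begin{cor}\label{cor:strat}
Let $C$ be a closed stratified subset with invariant strata. Suppose that near each point $p$ of each stratum $X$ there is a vector field that is tangent to all strata, vanishes on $X$, and has attracting normal linearization at $p$. Then $C$ is $G$-locally smoothly contractible relative to any given closed union of strata $C'$.

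If, moreover, $G$ is compact and the stratification is Whitney (B), then $C$ is an equivariant neighbourhood smooth weak deformation retract. In that case some invariant neighbourhood of $C'$ in $C$ also admits an equivariant smooth weak deformation retraction to $C'$.
\end{cor}

\begin{proof}
The flow of a field tangent to all strata preserves any closed union of strata, since the set of times that an integral curve spends in this union is open and closed. Apply Proposition~\ref{prop:field} to $C$ and $C'$ if $p\in C'$, and to $C$ alone otherwise. The other assertions follow from Theorems~\ref{thm:main} and~\ref{thm:smoothing} and the theorem of Pflaum and Wilkin.
\end{proof}

\begin{example}
In a conical chart of \cite{Z}, take the field $-\sum y_i\partial_{y_i}$. If the fibers in a chart of $M$ are quasi-homogeneous with positive integer weights $d_i$, take $-\sum d_iy_i\partial_{y_i}$. Such stratifications are Whitney (B); see \cite[Section~8]{Z} and \cite[Theorem~7.77]{Ro}.

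Local triviality is not needed. The corollary applies to Whitney's surface
\[
\{xy(y-x)(y-(3+t)x)=0\}\subset\R^2\times(-1,1)
\]
with the field $-x\partial_x-y\partial_y$. It also applies to $\{y(y-x^2)=0\}$, with $-x\partial_x-2y\partial_y$. These are the two examples given in \cite[Section~3]{Z} of sets that fail the hypothesis used there.
\end{example}

\subsection{Preimages of convex sets}

\begin{prop}\label{prop:moment}
Let $G$ be compact, and let $M$ be a Hamiltonian $G$-space with equivariant momentum map $\mu:M\to\g^*$. Let $K\subset\g^*$ be closed, convex and invariant. Then $\mu^{-1}(K)$ is $G$-locally smoothly contractible.

Suppose also that $\mu$ is proper and $K$ is compact. Let $K_\delta$ be the open $\delta$-neighbourhood of $K$ for an invariant norm. Then a single smooth equivariant homotopy of $M$ restricts to a weak deformation retraction of $\mu^{-1}(K_\delta)$ to $\mu^{-1}(K)$ for all small $\delta$.
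\end{prop}

\begin{proof}
Let $\mu(p)=\beta\in K$. We use the Guillemin--Sternberg--Marle normal form, recalled in \cite[Section~7]{Z}. It identifies a neighbourhood of $G\cdot p$ with a neighbourhood of the zero section in a bundle $G\times_{G_p}(V\times V')$, in such a way that
\[
\mu[g,z,v]=\operatorname{Ad}^*(g)\bigl(\beta+Q(z)+v\bigr)
\]
with $Q$ homogeneous quadratic. For $s\in I$ we have
\[
\mu[g,sz,s^2v]=s^2\mu[g,z,v]+(1-s^2)\operatorname{Ad}^*(g)\beta.
\]
So this scaling preserves $\mu^{-1}(K)$ and every $\mu^{-1}(K_\delta)$. Follow it with a radial contraction to $p$ inside $G\cdot p$. This shows that $\mu^{-1}(K)$ is $G$-locally smoothly contractible relative to $\{\mu^{-1}(K_\delta)\}_{\delta>0}$.

Now apply Theorem~\ref{thm:patch}. Under the additional assumptions, the neighbourhood in its part (3) contains $\mu^{-1}(K_\delta)$ for small $\delta$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

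\begin{thm}\label{thm:examples}\hfill
\begin{enumerate}
\item Neither of the Whitney (B) stratified plane curves
\[
\{0\}\cup\{e^{-\theta^2+i\theta}:\theta\ge0\},\qquad \{y(y-x^2)(y-x^3)=0\}
\]
is a neighbourhood smooth weak deformation retract.
\item For the alternating group $G=A_5$, there is a closed invariant subset of a $G$-manifold that is locally smoothly contractible but not $G$-locally smoothly contractible. It is not an equivariant neighbourhood continuous weak deformation retract.
\item There are an open set $M\subset\R^8$ and a closed, contractible, locally smoothly contractible set $C\subset M$ that has no simply connected open neighbourhood in $M$. In particular, $C$ is not a neighbourhood continuous weak deformation retract.
\end{enumerate}
\end{thm}

The first curve in (1) is the fast spiral; for its Whitney regularity see \cite[Example~1.4.8]{Pf}. That algebraic curve germs can fail to be smoothly contractible goes back to work on the Poincar\'e lemma \cite{Re,DJZ}. We include the second curve because the same elementary argument handles it.

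\subsection{Proof of Theorem \ref{thm:examples}(1)}
Let $C$ be either curve. Let $F_t$ be a smooth homotopy, defined near $0$, that preserves $C$ and starts at the inclusion.

\begin{claim}
If $DF_t(0)$ is invertible for $0\le t\le t_1$, then $\det DF_t(0)=1$ for these $t$.
\end{claim}

By continuity, the claim gives $\det DF_t(0)=1$ on all of $I$. Then $F_1$ cannot take a neighbourhood of $0$ into $C$, which proves (1).

To prove the claim, consider the points near which $C$ is not contained in a smooth embedded curve. There are finitely many, and $0$ is one of them. For $t\le t_1$, so is $F_t(0)$. Hence $F_t(0)=0$. Write $L=DF_t(0)$.

\underline{The spiral}: For large $\theta$, write $F_t(e^{-\theta^2+i\theta})=e^{-\sigma^2+i\sigma}$. Then
\[
e^{\theta^2-\sigma^2+i\sigma}=L(e^{i\theta})+O(e^{-\theta^2}).
\]
So $\theta^2-\sigma^2$ is bounded, and $\sigma-\theta\to0$. It follows that $L$ preserves every ray, so $L=\alpha\Id$ with $\alpha>0$. Comparing arguments now gives $\sigma-\theta=O(e^{-\theta^2})$. Therefore $\theta^2-\sigma^2\to0$, and $\alpha=1$.

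\underline{The algebraic curve}: On a small punctured disc, no $F_t$ with $t\le t_1$ takes the value $0$. By continuity in $t$, each of the six half-branches at $0$ is preserved. Writing $F_t=(F^1,F^2)$, for small $x$ we get
\[
F^2(x,0)=0,\qquad F^2(x,x^k)=F^1(x,x^k)^k\quad(k=2,3).
\]
Put $\alpha=\partial_xF^1(0)$ and $\beta=\partial_yF^2(0)$. Dividing by $x^k$ and letting $x\to0$ gives $\beta=\alpha^2=\alpha^3$. Since $\det L=\alpha\beta\ne0$, we have $\alpha=\beta=1$. \qed

\subsection{Flat rescalings}
In the other two examples, some coordinates are rescaled by a flat function that decreases very fast in an auxiliary variable $z$. A small shift in $z$ then shrinks these coordinates so much that nonlinear deformations of them become smooth.

Let $\Omega\subset\R$ be open and let $a:\Omega\to[1,\infty)$ be smooth. Assume that each derivative of $a$, and also $1/\operatorname{dist}(x,\R\setminus\Omega)$, is bounded by a constant times a power of $a$. Writing $u=1/x$, our two instances are
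\begin{align*}
\Omega_1&=\{2j<u<2j+1\text{ for some integer }j\ge1\}, & a_1&=u/\sin\pi u,\\
\Omega_2&=\R_+, & a_2&=1+u^2.
\end{align*}
For $z\in\R_+$, define
\[
f(x,z)=\exp\bigl(-e^{a(x)z}\bigr)\quad(x\in\Omega),\qquad f(x,z)=0\quad(x\notin\Omega).
\]
We write $f_1$ and $f_2$ for the two instances.

The estimates below are uniform for $x$ in bounded subsets of $\Omega$ and the other variables in compact sets. A smooth function of $x\in\Omega$ and other variables is \textbf{negligible} if it and all its derivatives are $O(a^{-N})$ for every $N$. Its extension by zero to $x\in\R$ is then smooth. Each derivative of $f^{\pm1}$ is $O(e^{Na}f^{\pm1})$ for some $N$. In particular, $f$ is negligible.

\begin{lem}\label{lem:shift}
For every $\eps>0$ there are smooth functions $\zeta_t(x,z)>0$ and $R_t(x,z)$ on $I\times\R\times\R_+$ such that
\[
f(x,\zeta_t)=R_t\,f(x,z),\qquad \zeta_0=z,\quad R_0=1,\quad \zeta_1=z+\eps,
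\]
and such that $z\le\zeta_t\le z+\eps$ when $x\notin\Omega$.
\end{lem}

\begin{proof}
We concatenate two families, which we define for $x\in\Omega$ and then extend.

\underline{First family}: Put
\[
R_t=1-t+te^{-\sqrt a},\qquad \zeta_t=z+a^{-1}\log\bigl(1-e^{-az}\log R_t\bigr).
\]
Then $e^{a\zeta_t}=e^{az}-\log R_t$, which is the required identity. The function $e^{-\sqrt a}$ is negligible. Since $R_t\ge e^{-\sqrt a}$, each derivative of $\log R_t$ is $O(e^{N\sqrt a})$ for some $N$. So $\zeta_t-z$ is negligible. Both functions thus extend smoothly, by $R_t=1-t$ and $\zeta_t=z$.

\underline{Second family}: Put $\theta(t)=\eps e^{1-1/t}$, with $\theta(0)=0$. Define $\zeta_t$ by
\[
e^{a\zeta_t}=e^{a(z+\theta)}+(1-t)\sqrt a.
\]
This starts where the first family ends, and it ends at $z+\eps$. The difference $\zeta_t-z-\theta$ is negligible. The corresponding ratio is $R_t=e^{-\Delta}$, where
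\[
\Delta=J+(1-t)\sqrt a,\qquad J=\int_0^{\theta}ae^{a(z+s)}\,ds.
\]
It remains to show that $e^{-\Delta}$ is negligible.

We first check that each derivative of $J$ is $O(a^N(1+J))$ for some $N$. For derivatives in $x$ and $z$ alone, differentiate under the integral. A derivative involving $t$ is
\[
O\bigl(a^Nt^{-N}\theta e^{a(z+\theta)}\bigr)
\]
for some $N$. If $t\le a^{-2}$, this is bounded, because $t^{-N}\theta=O(e^{-a^2/2})$. If $t\ge a^{-2}$, it is $O(a^{3N}J)$, because $J\ge(1-e^{-\theta})e^{a(z+\theta)}$.

Hence each derivative of $e^{-\Delta}$ is $O(a^N(1+\Delta)^Ne^{-\Delta})$ for some $N$. Finally, $\Delta\ge\sqrt a/2$ for $t\le1/2$, and $\Delta\ge a\,\theta(1/2)$ for $t\ge1/2$. So $e^{-\Delta}$ is negligible.
\end{proof}

\begin{lem}\label{lem:dominate}
Let $E$ be a Euclidean space, let $q$ denote additional parameters, and let $\eps>0$. Let $K(x,q,w)\in E$ be smooth for $x\in\Omega$ and $w\in E$. Suppose that $K$ and each of its derivatives are $O(f(x,z)^{-N})$ for some $N$, uniformly in $w$.

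Let $x'(x,q)$ be smooth for $x\in\R$. Suppose that $x'\in\Omega$ when $x\in\Omega$, and that $a(x')/a(x)\to1$ as $a(x)\to\infty$. Then
\[
f(x',z+\eps)\,K\bigl(x,q,y/f(x,z)\bigr)
\]
is a negligible function of $(x,q,z,y)$. The same holds with $x$ restricted to an open interval.
\end{lem}

\begin{proof}
Since $e^a=O(1/f)$, each derivative is $O\bigl(f(x',z+\eps)f(x,z)^{-N}\bigr)$ for some $N$. For large $a(x)$ we have $a(x')(z+\eps)\ge a(x)(z+\eps/2)$. So $f(x',z+\eps)=O(f(x,z)^N)$ for every $N$.
\end{proof}

\begin{lem}\label{lem:polyhedron}
Let $P\subset E$ be a compact contractible polyhedron. There is a smooth compactly supported map $H:I\times E\to E$ that restricts to a homotopy $P\to P$ from the identity to a constant.
\end{lem}

\begin{proof}
The polyhedron $P$ is a retract of $E$, hence a deformation retract. By Example~\ref{ex:basic} and Theorem~\ref{thm:smoothing}, there is a smooth weak deformation retraction $F_t$ of $E$ to $P$. Concatenate it with $w\mapsto F_1((1-t)w)$, and multiply by a cutoff function equal to $1$ near $P$.
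\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}(2)}
Floyd and Richardson \cite{FR} constructed a simplicial action of $G=A_5$ without fixed points on a finite contractible complex $P$. Embed $P$ in the permutation representation $E$ on its vertices. Let $H$ be as in Lemma~\ref{lem:polyhedron}, with $H_1(P)=\{w_0\}$. Define
\[
C=\{(x,z,f_1(x,z)w):w\in P\}\subset\R\times\R_+\times E.
\]
This set is closed and invariant.

Over $\Omega_1$, a diffeomorphism makes $C$ a product with $P$, so $C$ is locally smoothly contractible there. Near the other points, concatenate the homotopies
\begin{align*}
(x,z,y)&\mapsto(x,\ \zeta_t,\ R_ty),\\
(x,z,y)&\mapsto\bigl(x,\ z+\eps,\ f_1(x,z+\eps)H_t(y/f_1(x,z))\bigr).
\end{align*}
They are smooth by Lemmas~\ref{lem:shift} and~\ref{lem:dominate}. They preserve $C$, and on $C$ the second begins where the first ends. The final image of $C$ lies in the submanifold $\{y=f_1w_0\}\subset C$. A point of $C$ with $x\notin\Omega_1$ moves by at most $\eps$. By Remark~\ref{rem:intrinsic}, $C$ is locally smoothly contractible.

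On the other hand, the fixed point set is
\[
C^G=(\R\setminus\Omega_1)\times\R_+\times\{0\}.
\]
The points $p_j=(1/(2j),1,0)$ converge to $p=(0,1,0)$, and none of them lies in the component of $p$ in $C^G$. An equivariant contraction at $p$ preserving $C$ would join $p_j$ to $p$ in $C^G$ for large $j$. So would an equivariant weak deformation retraction of a neighbourhood $U$, since for large $j$ the segment from $p_j$ to $p$ lies in $U^G$. Hence neither exists. \qed

\subsection{Proof of Theorem \ref{thm:examples}(3)}
The set will consist of a trunk with a sequence of branches. Each branch ends in a spindle, and the next branch is threaded through that spindle. The linking pattern imitates the wild arcs of Fox and Artin \cite{FA}.

\underline{The cross-section}: We use a construction of Newman \cite{Ne}. Embed piecewise linearly in $S^5$ a finite acyclic $2$-complex with nontrivial fundamental group, such as a spine of the punctured Poincar\'e homology sphere. Let $P$ be the complement of an open regular neighbourhood of it. By general position and Alexander duality, $P$ is contractible. Its complement is connected and not simply connected.

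Write $S^5=E\cup\{\infty\}$, with $E=\R^5$ and $\infty\notin P$. Take $H$ from Lemma~\ref{lem:polyhedron}. After an affine change of coordinates, $P$ lies in the open unit ball and $H_1(P)=\{0\}$. Cut $H$ off again so that it has compact support.

\underline{The set}: Let $B\subset E$ be the closed unit ball about a point $b$ with $|b|=3$. Choose a smooth path $c:[-2,1]\to E$ with these properties:
\begin{itemize}
\item It leaves $B$ transversally at $c(-2)\in\partial B$, and never returns.
\item $c(s)=0$ for $s\ge-1/2$.
\item For $s\in[-2,-1]$ we have $c(s)\notin P$, and $|c(s)|>1$ unless $s\in(-5/3,-4/3)$.
\item Joining the ends of $c|_{[-5/3,-4/3]}$ outside the unit ball gives an essential loop in $S^5\setminus P$.
\end{itemize}
Let $\chi:\R\to I$ be smooth and $2$-periodic, equal to $1$ on $[1/3,2/3]$, and supported in $(0,1)+2\mathbb Z$. With $u=1/x$, put
\[
\lambda(x,z_1)=\chi(u)+(1-\chi(u))f_1(x,z_1).
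\]
In $\R_+\times\R_+\times E$, with coordinates $(x,z_1,w)$, define the trunk, the branches and the spindles by
\begin{align*}
T&=\{w\in B\},\\
\Gamma_j&=\{2j-2\le u\le2j,\ w=c(u-2j)\} &&(j\ge2),\\
\Sigma_j&=\{2j\le u\le2j+1,\ w\in\lambda(x,z_1)P\} &&(j\ge1).
\end{align*}
The spindle $\Sigma_j$ has tips at $u=2j$ and $u=2j+1$, where $\lambda=0$. The branch $\Gamma_j$ meets $T$ at its foot $u=2j-2$, and meets $\Sigma_j$ at the tip $u=2j$. There are no other intersections. Put
\[
W=T\cup\bigcup_{j\ge2}(\Gamma_j\cup\Sigma_j).
\]
For a subset $Y$ of this space, write
\[
\widehat Y=\{(x,z_1,z_2,f_2(x,z_2)w):(x,z_1,w)\in Y,\ z_2>0\}.
\]
We denote the last coordinate by $y$. Finally, set
\[
M=(\R\times\R_+^2\times E)\setminus\widehat\Sigma_1,\qquad C=\widehat W\cup\{x\le0,\ y=0\}.
\]
Then $M$ is open in $\R^8$ and $C$ is closed in $M$. The set $C$ contains the smooth graph $\Lambda=\{y=f_2(x,z_2)b\}$.

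\underline{$C$ is contractible}: The set $\widehat\Gamma_j\cup\widehat\Sigma_j$ is homeomorphic to the product of $\R_+^2$ with an arc attached to the suspension of $P$. It strongly deformation retracts to its foot, keeping $z_1$ and $z_2$ fixed. Doing this for all $j$ at once is continuous, because $x$ and $y$ tend to $0$ on these sets as $j\to\infty$, locally uniformly in $(z_1,z_2)$. What remains deformation retracts to $\Lambda\cong\R^3$.

\underline{$C$ has no simply connected neighbourhood}: Suppose that $U\subset M$ is a simply connected open neighbourhood of $C$. Let $p=(0,1,1,0)$. For $j\ge1$, let $U_j$ be the component of
\[
U\cap\{x<1/(2j-\tfrac12)\}
\]
that contains $p$. Since $U$ contains a ball about $p$, the set $U_j$ contains the point $(1/(2j),1,1,0)\in\widehat\Sigma_j$ for large $j$. We reach a contradiction by proving that $U_j\cap\widehat\Sigma_j=\emptyset$ for all $j$.

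This holds for $j=1$ by the definition of $M$. Assume it for $j$. Define $\kappa:U\to S^5\setminus P$ by
\[
\kappa=\frac{y}{\lambda f_2}\quad\text{on }U_j\cap\{2j<u<2j+1\},\qquad \kappa=\infty\quad\text{elsewhere}.
\]
This map is continuous. Indeed, $U_j$ meets the slab $\{2j\le u\le2j+1\}$ in a closed subset of $U$. At points of $U_j$ on the boundary of the slab, we have $\lambda=0$ and $y\ne0$.

Consider the following path, with $z_1=z_2=1$. It runs from $p$ along $\Lambda$ to the level $u=2j$, crosses the trunk to the foot of $\widehat\Gamma_{j+1}$, and follows that branch to the tip of $\widehat\Sigma_{j+1}$. This path lies in $U_j$. Since $\lambda\le1$, its image under $\kappa$ stays outside the unit ball, except for one part that traces $c|_{[-5/3,-4/3]}$. So the image is an essential loop based at $\infty$.

If $U_{j+1}$ met the connected set $\widehat\Sigma_{j+1}$, it would contain it. We could then return to $p$ inside $U_{j+1}$, where $\kappa=\infty$. This would give an essential loop in $U$. Hence $U_{j+1}\cap\widehat\Sigma_{j+1}=\emptyset$, which completes the induction.

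\underline{A deformation of $W$}: Fix $\eps>0$. We deform $W\cap\{u>3\}$, inside $W$, into $\{w=b\}$. The compact set
\[
S=\{(u,w):0\le u\le1,\ w\in rP\text{ for some }r\in[\chi(u),1]\}
\]
is disjoint from $\R\times B$ and from the arcs $\{(s+2j,c(s)):-2\le s\le-1/2\}$, $j\in\mathbb Z$. Choose a smooth function $\psi(u,w)$, $2$-periodic in $u$, that equals $1$ on $S$ and $0$ on those sets. Let $\zeta_t$ and $R_t$ be given by Lemma~\ref{lem:shift} for $f_1$.

\emph{Step 1.} Send $(x,z_1,w)$ to
\[
\Bigl(x,\ \zeta_t,\ (1-\psi)w+\psi\,\frac{\lambda(x,\zeta_t)}{\lambda(x,z_1)}\,w\Bigr).
\]
Outside $\supp\chi$, the quotient is understood as the smooth function $R_t$.

\emph{Step 2.} Send $(x,z_1,w)$ to
\[
\Bigl(x,\ z_1+\eps,\ (1-\psi)w+\psi\,\lambda(x,z_1+\eps)H_t\bigl(w/\lambda(x,z_1)\bigr)\Bigr).
\]
The last term is extended by zero where $\lambda=0$. This is smooth by Lemma~\ref{lem:dominate}.

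Both steps preserve the spindles, and they leave $w$ unchanged on the trunk and the branches. On $W$, Step 2 begins where Step 1 ends, and it ends at $(x,z_1+\eps,(1-\psi)w)$. So the spindles have been collapsed to their axes. The pair $(u,w)$ now lies in $\R\times B$ or on one of the arcs
\[
\gamma_j=\{(s+2j,c(s)):-2\le s\le1\},\qquad j\ge2.
\]

\emph{Step 3.} The arcs $\gamma_j$, $j\in\mathbb Z$, are disjoint, and each meets $\R\times\partial B$ transversally at its foot. So there is a vector field $-\partial_u+v(u,w)$ tangent to them, where $v\in E$ is $2$-periodic in $u$, compactly supported in $w$, and zero or inward pointing along $\partial B$. Follow its flow for time $3$. This stays in $W$ and ends in the trunk. It replaces $x$ by $x/(1-3tx)$, for $t\in I$.

\emph{Step 4.} Move $w$ linearly to $b$.

\begin{claim}
As a function of the original point, each step has the form
\[
(x,z_1,w)\mapsto\bigl(x',\ z_1',\ K_t(x,z_1,w)\bigr).
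\]
Here $x'$ and $z_1'$ are independent of $w$ and smooth across $x=0$. As $x\to0^+$, we have $a_2(x')/a_2(x)\to1$, and $K$ and all its derivatives are $O(1/f_2(x,z_2))$ for bounded $w$.
\end{claim}

Only the bound on $K$ needs proof. Derivatives in $x$ of periodic functions of $u$ are bounded by powers of $u$. This settles Steps 3 and 4, and the factors $\psi$ and $\chi$.

In Steps 1 and 2, outside $\supp\chi$, the remaining factors are restrictions of functions that are smooth for all $x\in\R$. This follows from Lemmas~\ref{lem:shift} and~\ref{lem:dominate}. On $\supp\chi$ we have $a_1=O(u)$, so
\[
1/\lambda\le1/f_1\le\exp\bigl(e^{O(u)}\bigr).
\]
The derivatives of $\lambda$ and of $\lambda(x,\zeta_t)$ are bounded by powers of $u$. Hence the derivatives of $K$ are at most $\exp(e^{O(u)})$. Since $1/f_2=\exp(e^{(1+u^2)z_2})$, the claim follows.

As $w$ is bounded on $W$, we may cut $K$ off so that these bounds are uniform in $w\in E$.

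\underline{$C$ is locally smoothly contractible}: Away from the tips of the spindles, $W$ is a polyhedron in suitable charts. Near a tip, Steps 1 and 2 deform $W$ into the manifold with boundary
\[
\{w=0,\ 2j-\tfrac12\le u\le2j+1\}\subset W,
\]
and they move the tip by at most $\eps$. So $W$ is locally smoothly contractible, by Remark~\ref{rem:intrinsic}. Where $x>0$, a diffeomorphism identifies $C$ with $W\times\R_+$. Where $x<0$, the set $C$ is a submanifold.

It remains to treat the points with $x=0$. Now let $\zeta_t$ and $R_t$ be given by Lemma~\ref{lem:shift} for $f_2$. First apply
\[
(x,z_1,z_2,y)\mapsto\bigl(x,\ z_1,\ \zeta_t(x,z_2),\ R_t(x,z_2)y\bigr).
\]
Then use Steps 1--4 in turn, in the form
\[
(x,z_1,z_2,y)\mapsto\Bigl(x',\ z_1',\ z_2+\eps,\ f_2(x',z_2+\eps)\,K_t\bigl(x,z_1,y/f_2(x,z_2)\bigr)\Bigr),
\]
with last entry $0$ for $x\le0$. These maps are smooth near $x=0$, by the claim and Lemma~\ref{lem:dominate}. They preserve $C$, they fit together on $C$, and the final image lies in $\Lambda$. A point of $C$ with $x=0$ moves only in $z_1$ and $z_2$, by at most $\eps$ in each. Remark~\ref{rem:intrinsic} completes the proof. \qed

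\end{document}
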